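\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\parhead}[1]{\medskip\noindent{\bfseries\boldmath #1}\quad}

\title{A Short Proof of the Restricted Isometry Bounds\\ for General $p$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix has the Restricted Isometry Property of order $k$ in $\ell_p$ if it
nearly preserves the $\ell_p$ norm of every $k$-sparse vector. Allen-Zhu,
Gelashvili and Razenshteyn proved that, for $p\in(1,\infty)\setminus\{2\}$, the
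best such matrices have $\widetilde\Theta(k^p)$ rows and
$\widetilde\Theta(k^{p-1})$ non-zero entries per column. Their upper bound takes
two long and unrelated arguments, one on each side of $p=2$.

We replace both by one elementary argument, a little over a page long, that
works for all $p\ge1$. It applies to the same random matrix and gives better
parameters: error $\eps$ in dimension $n$ needs only
$2^{O(p)}\eps^{-2}k^p\log n$ rows. We also give condensed proofs of the lower
bounds, so the whole theorem is proved from scratch.
\end{abstract}

\section{Introduction}

This paper is about linear maps that nearly preserve the $\ell_p$ norms of
sparse vectors. Fix $p\in[1,\infty)$, $D>1$ and $k\in[n]=\{1,\dots,n\}$. A vector
is \emph{$k$-sparse} if its support has size at most $k$. A matrix
$A\in\R^{m\times n}$ is \emph{$(k,D)$-RIP-$p$} if
\[
  \|x\|_p\le\|Ax\|_p\le D\|x\|_p
  \qquad\text{for all $k$-sparse $x\in\R^n$.}
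\]
Its \emph{column sparsity} $d$ is the size of the largest support of a column.
Allen-Zhu, Gelashvili and Razenshteyn~\cite{AGR15} determined, up to logarithmic
factors, how small $m$ and $d$ can be. The answer is given by the same formula
for $p<2$ and for $p>2$, and is attained by the same random construction. This
suggests a question:
\begin{center}
\emph{Is there one short reason why the construction works for every $p$?}
\end{center}

\subsection{Motivation}

\parhead{The role of RIP matrices.}
Cand\`es and Tao~\cite{CT05} defined the property for $p=2$, and Cand\`es,
Romberg and Tao~\cite{CRT06} showed that it lets one recover a nearly sparse
signal from noisy linear measurements. The link with noisy recovery extends to
other values of $p$; see~\cite[Appendix~A]{AGR15}. For $p=2$~\cite{CT05} and for
$p=1$~\cite{BGIKS08}, constant distortion is possible with $O(k\log(n/k))$ rows.
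The theorem of~\cite{AGR15} says that no other fixed $p$ allows a bound close to
linear in $k$.

\parhead{Known proofs and their limitations.}
Berinde, Gilbert, Indyk, Karloff and Strauss~\cite{BGIKS08} gave a short proof
that adjacency matrices of good expanders are RIP-$1$, and extended it to
$p\le1+1/\log n$.

For general $p$, the analysis in~\cite{AGR15} has two parts. When $p\ge2$, it
bounds $\|Ax\|_p$ from below by incoherence. It bounds $\|Ax\|_p$ from above
through high moments of heavy-tailed variables, using negative association and a
moment inequality of Lata{\l}a. When $1<p<2$, it uses expansion, cuts the support
of $x$ into blocks, sorts the matrix entries into three classes, and applies
H\"older's inequality several times, with a separate estimate for the first
block.

Guruswami, Manohar and Mosheiff~\cite{GMM22a} later derived RIP-$p$ for
$1\le p<2$ from unique expansion. Their hypothesis is
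$\eps^2\ge9\mu s_{\max}^{p-1}$, where $\eps$ is the error, $\mu$ is the loss in
expansion and $s_{\max}$ is the largest row degree. That result is designed for
$k=\Theta(n)$. With the bound $s_{\max}\le k$ for a $k$-column submatrix and the
usual random expanders with $O(\mu^{-2}k\log n)$ rows, it yields the exponent
$2p-1$ in place of $p$. We know of no proof of the bounds of~\cite{AGR15} besides
the original one.

\subsection{Our results}

We reprove the four theorems that make up the main result of~\cite{AGR15}, namely
Theorems~2.2, 3.1, 4.1 and~5.1 of its full version. No cited result is used in
the proofs. In asymptotic statements we assume $n\ge2$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & rows $m$ & column sparsity $d$ & source\\
\hline
$[1+\tau,2-\tau]$
 & $O_\tau\Big(\frac{k^p}{\eps^2}+\frac{k^{4-2/p-p}}{\eps^{2/(p-1)}}\Big)\log n$
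 & $O_\tau\Big(\frac{k^{p-1}}{\eps}+\frac{k^{(p-1)/p}}{\eps^{1/(p-1)}}\Big)\log n$
 & \cite[Thm.~3.1]{AGR15}\\
$[2,\infty)$
 & $p^{O(p)}\,\frac{k^p}{\eps^2}\log^{p-1}n$
 & $p^{O(p)}\,\frac{k^{p-1}}{\eps}\log^{p-1}n$
 & \cite[Thm.~2.2]{AGR15}\\
\hline
$[1,\infty)$
 & $2^{O(p)}\,\frac{k^p}{\eps^2}\log n$
 & $2^{O(p)}\,\frac{k^{p-1}}{\eps}\log n$
 & Theorem~\ref{thm:upper}\\
\hline
\end{tabular}
\caption{Parameters with which a random binary matrix preserves $\|x\|_p^p$
within a factor $1\pm\eps$ for all $k$-sparse $x$.}
\label{tab:bounds}
\end{table}

\parhead{Upper bounds.}
Our main contribution is the proof of Theorem~\ref{thm:upper}. As
Table~\ref{tab:bounds} shows, this theorem implies both upper bounds
of~\cite{AGR15}, for the same distribution of matrices. For $p\ge2$ it lowers
$\log^{p-1}n$ to $\log n$ and $p^{O(p)}$ to $2^{O(p)}$. For $p<2$ it removes the
second term from $m$ and from $d$, and its constants stay bounded as $p$ tends to
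$1$ or~$2$.

\parhead{Lower bounds.}
Theorems~\ref{thm:rows} and~\ref{thm:sparsity} are the lower bounds
of~\cite{AGR15}, with explicit constants. Here the strategy is theirs, and we
only shorten its execution.

\medskip
Together, the theorems give the following for fixed $p\in[1,\infty)\setminus\{2\}$
and fixed $D>1$. When $n\ge k^{p+1}$, the least number of rows of a
$(k,D)$-RIP-$p$ matrix lies between $\Omega(k^p)$ and $O(k^p\log n)$. The upper
bound is attained with column sparsity $O(k^{p-1}\log n)$, while every
$(k,D)$-RIP-$p$ matrix with $m\le n/k$ has column sparsity $\Omega(k^{p-1})$.

\subsection{Overview of the proofs}

\parhead{Upper bounds.}
Let $B$ be a random $0/1$ matrix with $d$ ones per column, and scale a $k$-sparse
vector $x$ so that $\|x\|_p^p=k$. Build $Bx$ one column at a time, starting from
the largest coefficient. If column $j$ met no earlier column, it would add
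exactly $d|x_j|^p$ to the $p$-th power of the norm. A row that already carries a
load $y$ changes this increment by $O_p(|x_j|\,y^{p-1})$.

These errors are easy to control for two reasons. The loads depend only on
earlier columns, so the new column samples them at random. The loads are also
bounded, since they never exceed $\|x\|_1\le k$. An ordinary Chernoff argument
therefore applies, with summands of size $O_p(k^{p-1})$; this is where the
exponent in $d$ comes from. Once the $|x_j|$ are rounded up to integers, the
first $t$ steps can be chosen in at most $(2kn)^t$ ways. The union bound thus
costs $O(\log n)$ per step. Finally, the mean error is bounded in terms of the
RIP constant $\eta$ of the matrix itself. This gives
\[
  \eta\le O_p\Big((1+\eta)\frac{kd}{m}+\frac{k^{p-1}\log n}{d}\Big),
\]
and we solve for $\eta$.

Several ingredients are borrowed. Sorting the coordinates and passing from prefix
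sums to a weighted sum is the method of~\cite{BGIKS08}, and at $p=1$ our proof
reduces to their count of collisions. A telescoping expansion appears
in~\cite[Claim~3.3]{AGR15} for $p\le2$. There the power $p-1$ falls on the sum of
the \emph{later, smaller} terms. We put it on the \emph{earlier, larger} terms,
which is valid for all $p$ and makes the error of a prefix depend on that prefix
alone. The exponential moment calculation is standard
(compare~\cite{Fre73,PS97}), as is rounding to a grid (compare~\cite{FKS89}).

\parhead{Lower bounds.}
Following~\cite{AGR15}, we estimate the sum of the squared entries of $A$ in two
ways. Test vectors aligned with a row show that few entries exceed
$Dk^{1/p-1}$, and for the other entries squares can be compared with $p$-th
powers. Test vectors with random signs bound the same sum from the other side. We
save some calculation by restricting to $k$ columns without large entries when
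$p>2$, and by testing each row against its own large entries when $p<2$. The
latter test is used for $p=2$ in~\cite{GMM22b}.

\section{RIP Construction for $p\ge1$}

The distribution is the one studied in~\cite{BGIKS08,AGR15}.

\begin{definition}
Let $S_1,\dots,S_n$ be independent, uniformly random $d$-element subsets of
$[m]$. Let $B$ be the $m\times n$ matrix whose $j$-th column $B_j$ is the
indicator vector of $S_j$. We call $A=d^{-1/p}B$ a \emph{random binary matrix of
sparsity $d$}.
\end{definition}

\begin{theorem}\label{thm:upper}
Let $p\in[1,\infty)$, $k\in[n]$ and $\eps\in(0,1)$. Put $C_p=12p\,4^p$ and
$L=\ln(202kn)$, and let $d,m$ be integers with
\[
  d\ge C_p\,\frac{k^{p-1}L}{\eps}
  \qquad\text{and}\qquad
  m\ge C_p\,\frac{kd}{\eps}.
\]
Then, with probability at least $0.99$, a random binary $m\times n$ matrix $A$ of
sparsity $d$ obeys
\[
  (1-\eps)\|x\|_p^p\le\|Ax\|_p^p\le(1+\eps)\|x\|_p^p
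  \qquad\text{for all $k$-sparse $x\in\R^n$.}
\]
\end{theorem}

The smallest allowed $d$ and $m$ give the last line of Table~\ref{tab:bounds}. To
get a $(k,D)$-RIP-$p$ matrix, take $\eps=(D^p-1)/(D^p+1)$ and multiply $A$ by
$(1-\eps)^{-1/p}$.

The proof has a probabilistic step and a deterministic step. In both, $0^{p-1}$
means $0$, even when $p=1$.

\subsection{The Probabilistic Step}

A \emph{pattern} of length $t\ge1$ is a sequence $(j_1,z_1),\dots,(j_t,z_t)$ in
which the $j_s\in[n]$ are distinct and the $z_s$ are positive integers with sum
at most $2k$. For $s\in[t]$, define the \emph{load} before step $s$ and the
\emph{cost} of step $s$ by
\[
  y_s=\sum_{r<s}z_rB_{j_r}\in\{0,1,\dots,2k\}^m,
  \qquad
  W_s=\sum_{i\in S_{j_s}}y_s(i)^{p-1}.
\]

\begin{lemma}\label{lem:cost}
With probability at least $0.99$, every pattern of every length $t$ satisfies
\[
  \sum_{s=1}^tW_s\le\sum_{s=1}^t\Big(\frac{2d}{m}\|y_s\|_p^p+(2k)^{p-1}L\Big).
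\]
\end{lemma}

\begin{proof}
Let $f\in[0,1]^m$, and let $S$ be a uniformly random $d$-element subset of $[m]$.
We have $e^a\le1+2a$ for $a\in[0,1]$, and $\Pr[T\subseteq S]\le(d/m)^{|T|}$ for
every $T\subseteq[m]$. Hence
\begin{equation}\label{eq:mgf}
  \E\exp\Big(\sum_{i\in S}f_i\Big)
  \le\E\prod_{i\in S}(1+2f_i)
  \le\sum_{T\subseteq[m]}\prod_{i\in T}\frac{2df_i}{m}
  =\prod_{i=1}^m\Big(1+\frac{2df_i}{m}\Big)
  \le\exp\Big(\frac{2d}{m}\|f\|_1\Big).
\end{equation}
Fix a pattern and reveal $S_{j_1},\dots,S_{j_t}$ in this order. The sets revealed
before step $s$ determine $y_s$ and are independent of $S_{j_s}$. Condition on
them and apply~\eqref{eq:mgf} with $f_i=y_s(i)^{p-1}/(2k)^{p-1}$. Since the loads
are integers, $y_s(i)^{p-1}\le y_s(i)^p$. So
\[
  Z_s=\frac{W_s-\frac{2d}{m}\|y_s\|_p^p}{(2k)^{p-1}}
  \qquad\text{satisfies}\qquad
  \E\big[e^{Z_s}\bigm|S_{j_1},\dots,S_{j_{s-1}}\big]\le1.
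\]
It follows that $\E\,e^{Z_1+\dots+Z_t}\le1$. The pattern violates the lemma
exactly when $Z_1+\dots+Z_t>tL$, and by Markov's inequality this has probability
at most $e^{-tL}$. There are at most $(2kn)^t$ patterns of length $t$, so the
total failure probability is at most
$\sum_{t\ge1}(2kn)^te^{-tL}=\sum_{t\ge1}101^{-t}=0.01$.
\end{proof}

\subsection{The Deterministic Step}

We first bound the error that one new term causes in one row.

\begin{claim}\label{claim:row}
Let $u,v,y,z$ be reals with $|u|\le y$ and $|v|\le z$. If $y=0$ or $y\ge z$, then
\[
  \big||u+v|^p-|u|^p-|v|^p\big|\le p\,2^p\,z\,y^{p-1}.
\]
\end{claim}

\begin{proof}
If $y=0$, both sides vanish. Otherwise $u$ and $u+v$ lie in $[-2y,2y]$, where
$|\cdot|^p$ has Lipschitz constant $p(2y)^{p-1}$. Thus
$\big||u+v|^p-|u|^p\big|\le p\,2^{p-1}zy^{p-1}$. Also $|v|^p\le zy^{p-1}$, and we
add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
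Fix any $B$ for which the conclusion of Lemma~\ref{lem:cost} holds. Let
$\eta<\infty$ be the maximum of $\big|\|Ax\|_p^p/\|x\|_p^p-1\big|$ over non-zero
$k$-sparse $x$, which exists by compactness. We must show that $\eta\le\eps$.

Let $x$ attain the maximum, scaled so that $\|x\|_p^p=k$. List its support as
$j_1,\dots,j_t$ with $|x_{j_1}|\ge\dots\ge|x_{j_t}|$, and put
$z_s=\lceil|x_{j_s}|\rceil$. Since $t\le k$,
\[
  \|z\|_p\le\|x\|_p+k^{1/p}=2k^{1/p}
  \qquad\text{and}\qquad
  \|z\|_1\le k^{1-1/p}\|z\|_p\le2k.
\]
So $(j_1,z_1),\dots,(j_t,z_t)$ is a pattern, and so is each of its prefixes. Each
load $y_s$ is the image under $B$ of a $k$-sparse vector of $\ell_p$ norm at most
$2k^{1/p}$. The definition of $\eta$ therefore gives
$\|y_s\|_p^p\le(1+\eta)2^pkd$. Applying Lemma~\ref{lem:cost} to each prefix, we
get
\[
  W_1+\dots+W_r\le rM\quad\text{for all $r\le t$},
  \qquad\text{where}\quad
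  M=2^{p+1}(1+\eta)\frac{kd^2}{m}+(2k)^{p-1}L.
\]
As $z$ is non-increasing, $\{s:z_s\ge h\}$ is a prefix of $[t]$ for each integer
$h\ge1$. Hence
\begin{equation}\label{eq:weighted}
  \sum_{s=1}^tz_sW_s
  =\sum_{h\ge1}\ \sum_{s:\,z_s\ge h}W_s
  \le M\sum_{h\ge1}\big|\{s:z_s\ge h\}\big|
  =M\|z\|_1\le2kM.
\end{equation}

Now consider the partial sums $u_s=\sum_{r<s}x_{j_r}B_{j_r}$, which run from
$u_1=0$ to $u_{t+1}=Bx$. In each row $i$ we have $|u_s(i)|\le y_s(i)$. Moreover,
$y_s(i)$ is either $0$ or at least $z_s$, again because $z$ is non-increasing.
Step $s$ adds $x_{j_s}$ to the $d$ coordinates in $S_{j_s}$ and changes no
others, so Claim~\ref{claim:row} gives
\[
  \Big|\|u_{s+1}\|_p^p-\|u_s\|_p^p-d|x_{j_s}|^p\Big|\le p\,2^pz_sW_s.
\]
Summing over $s$ and using~\eqref{eq:weighted}, we find that
$\eta dk=\big|\|Bx\|_p^p-dk\big|\le p\,2^{p+1}kM$. Therefore
\[
  \eta\le p\,4^{p+1}(1+\eta)\frac{kd}{m}+p\,4^p\,\frac{k^{p-1}L}{d}
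  \le\frac{\eps}{3}(1+\eta)+\frac{\eps}{12}.
\]
Since $\eps<1$, this gives $\frac23\eta\le\frac5{12}\eps$, and so $\eta\le\eps$.
\end{proof}

\section{Dimension Lower Bounds}

The next theorem is~\cite[Theorem~4.1]{AGR15} with explicit constants.

\begin{theorem}\label{thm:rows}
Every $(k,D)$-RIP-$p$ matrix $A\in\R^{m\times n}$ satisfies
\begin{align*}
  m&\ge\Big(\frac{(2-p)n}{2D^2}\Big)^{p/2}
  &&\text{or}&
  m&\ge\frac{k^p}{e\,D^{2p/(2-p)}}
  &&\text{when $1\le p<2$,}\\
  m&>\frac nk
  &&\text{or}&
  m&\ge\frac{k^p}{D^{p^2/(p-2)}}
  &&\text{when $p>2$.}
\end{align*}
\end{theorem}

\subsection{Two Auxiliary Lemmas}

Let $A$ be $(k,D)$-RIP-$p$ for some $p\ge1$. Set
\begin{equation}\label{eq:params}
  \beta=Dk^{1/p-1}
  \quad\text{and}\quad
  \gamma=(m/k)^{1-2/p},
  \qquad\text{so that}\qquad
  \beta^{p-2}\gamma=D^{p-2}(m/k^p)^{1-2/p}.
\end{equation}
Call an entry of $A$ \emph{heavy} if its absolute value exceeds $\beta$.

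\begin{lemma}\label{lem:heavy}
Each row has at most $k-1$ heavy entries. If $p\le2$, their squares sum to at
most $k\beta^2$.
\end{lemma}

\begin{proof}
Suppose that row $i$ has $k$ heavy entries. Let $x$ carry their signs in those
$k$ positions and be zero elsewhere. Then
$k\beta<(Ax)_i\le\|Ax\|_p\le Dk^{1/p}=k\beta$, a contradiction.

For the second part, let $x$ be row $i$ with its non-heavy entries set to zero.
This vector is $k$-sparse, so
$\|x\|_2^2=(Ax)_i\le D\|x\|_p\le Dk^{1/p-1/2}\|x\|_2=\sqrt k\,\beta\|x\|_2$.
\end{proof}

\begin{lemma}\label{lem:squares}
The sum of the squared entries in any $k$ columns is at least $k\gamma$ if
$p\le2$, and at most $D^2k\gamma$ if $p\ge2$.
\end{lemma}

\begin{proof}
The sum equals $\E\|Ax\|_2^2$, where $x$ has independent uniform signs in those
$k$ positions and zeros elsewhere. By H\"older's inequality, $\|Ax\|_2^2$ is at
least $m^{1-2/p}\|Ax\|_p^2$ if $p\le2$, and at most this quantity if $p\ge2$.
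Since $\|x\|_p^2=k^{2/p}$, the quantity lies between $k\gamma$ and $D^2k\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rows}}

\parhead{The case $1\le p<2$.}
Averaging Lemma~\ref{lem:squares} over all sets of $k$ columns gives
$\sum_{i,j}A_{ij}^2\ge n\gamma$. By Lemma~\ref{lem:heavy}, the heavy entries
contribute at most $mk\beta^2$ to this sum. Every other entry satisfies
$A_{ij}^2\le\beta^{2-p}|A_{ij}|^p$, and every column has $\ell_p$ norm at most
$D$. Thus $n\gamma\le mk\beta^2+nD^p\beta^{2-p}$. Dividing by $n\gamma$ and
using~\eqref{eq:params}, we get
\[
  1\le\frac{D^2m^{2/p}}{n}+D^2\Big(\frac{m}{k^p}\Big)^{2/p-1}.
\]
So the first term is at least $1-p/2$, or the second is at least $p/2$. The
former is the first alternative of the theorem. The latter implies the second
alternative, because $(2/p)^{p/(2-p)}=\big(1+\frac{2-p}{p}\big)^{p/(2-p)}\le e$.

\parhead{The case $p>2$.}
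Suppose that $mk\le n$. By Lemma~\ref{lem:heavy}, at least $n-m(k-1)\ge m$
columns contain no heavy entry. Also $m\ge k$, since any $k$ columns of $A$ are
linearly independent. So there is a set $T$ of $k$ columns without heavy entries.
Each has $\ell_p$ norm at least $1$, and Lemma~\ref{lem:squares}
and~\eqref{eq:params} give
\[
  k\le\sum_{j\in T}\sum_{i=1}^m|A_{ij}|^p
  \le\beta^{p-2}\sum_{j\in T}\sum_{i=1}^mA_{ij}^2
  \le\beta^{p-2}D^2k\gamma
  =kD^p\Big(\frac{m}{k^p}\Big)^{1-2/p}.
\]
This rearranges to $m\ge k^p/D^{p^2/(p-2)}$.\qed

\section{Column Sparsity Lower Bound}

The last statement is~\cite[Theorem~5.1]{AGR15}, whose argument goes back to
Chandar~\cite{Cha10}. It follows from the same count of heavy entries.

\begin{theorem}\label{thm:sparsity}
Let $p\ge1$. If $A\in\R^{m\times n}$ is $(k,D)$-RIP-$p$ and $m\le n/k$, then its
column sparsity $d$ is at least $k^{p-1}/D^p$.
\end{theorem}

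\begin{proof}
By Lemma~\ref{lem:heavy} there are at most $m(k-1)<n$ heavy entries, so some
column $j$ has none. For this column, $1\le\|Ae_j\|_p^p\le d\beta^p=dD^pk^{1-p}$.
\end{proof}

\begin{thebibliography}{BGIKS08}
\bibitem[Fre73]{Fre73}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson
approximation as a by-product.
\emph{Annals of Probability}, 1(6):910--925, 1973.
\end{thebibliography}

\end{document}
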